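# A hidden reflection in the Giné–Grau–Santallusia counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giné, Grau and Santallusia disproved the composition conjecture for polynomial Abel equations with an explicit example. The known proofs that their equation has a center rest on a first integral. We give a short proof that uses none: after a substitution, the equation becomes a quadratic system with a reflection symmetry, and the reflection exchanges the two ends of the interval. The failure of the composition condition follows from Rolle's theorem. Every computation can be checked by hand.

## 1. Introduction

Let $p,q$ be real polynomials. The Abel equation

$$y'=p(x)\,y^2+q(x)\,y^3 \tag{1}$$

has a *center* on $[-1,1]$ if $y(1)=y(-1)$ for every solution with $|y(-1)|$ small enough.

Let $P$ and $Q$ be the primitives of $p$ and $q$ that vanish at $-1$. The equation satisfies the *composition condition* if

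$$P=p_1\circ w,\qquad Q=q_1\circ w,\qquad w(-1)=w(1)$$

for some real differentiable functions $w,p_1,q_1$. This includes the version in which all three are polynomials. The condition implies a center [1, 2]. The composition conjecture asserted the converse, and it was refuted by the following result.

**Theorem** (Giné–Grau–Santallusia [4]). *Equation (1) with*

$$p=40x^4-30x^2+2,\qquad q=75x^9-150x^7+88x^5-10x^3-3x$$

*has a center on $[-1,1]$ and does not satisfy the composition condition.*

### Previous proofs

In [4] the center is deduced from a first integral $H=y^2f_1^3/f_2^4$. Here $f_1$ and $f_2$ are polynomials of degree 12 with ten terms each, and the verification is left to the reader. The composition condition is excluded by evaluating a triple iterated integral, equal to $-131072/6235515$, and invoking the relation between composition and universal centers [3]. A nonzero moment integral is offered as an alternative.

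Gavrilov [5, §4.4] explained where $H$ comes from by constructing a family of Abel equations with Darboux-type first integrals that contains this example. There too the center comes from the first integral. I know of no proof by another method.

### What is new

The theorem is that of [4]. The contribution of this note is the proof.

* **The center comes from a symmetry.** We transform (1) into
$$\dot X=S+3X^2,\qquad \dot S=4X(1+2S),$$
which is visibly invariant under $(t,X,S)\mapsto(-t,-X,S)$. We do not solve this system. No first integral has to be found or verified, and $f_1,f_2$ do not appear.

* **Composition fails because $p$ and $q$ have no common zero.** This needs no iterated integrals, moments or decompositions of polynomials.

The tools are the basic existence, uniqueness and continuous dependence theorems for ordinary differential equations, and Rolle's theorem. The largest polynomial multiplication is a product of two trinomials.

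Deducing a center from a reflection is a classical idea going back to Poincaré; the new point is that this equation has such a reflection. Our first substitution uses a particular solution that is listed in [4] as the curve $f_3=0$. We derive what we need about it in one line.

## 2. Proof of the theorem

Put

$$m=1-x^2,\qquad r=3x-5x^3,\qquad h=15x^4-6x^2-1 .$$

Then $mr=3x-8x^3+5x^5$, and

$$p=(mr)'+h,\qquad q=mrh,\qquad h+4xr=m\,(5x^2-1). \tag{2}$$

### The equation has a center

Since $y\equiv0$ is a solution, all solutions with $|y(-1)|$ small exist on $[-1,1]$, and a nonzero solution never vanishes. Let $y$ be any nonzero solution defined on $[-1,1]$. We show that $y(1)=y(-1)$.

**Step 1: change of variables.** Let $Z=1/y+mr$. By (1) and (2),

$$Z'=-p-qy+(mr)'=-h-mrhy=-hyZ,\qquad Z(\pm1)=\frac1{y(\pm1)}\neq0 .$$

For $-1<x<1$, put $u=Z/m^2$ and introduce the time $t=\int_0^x m(s)y(s)\,ds$. Since $my\ne0$, the map $x\mapsto t$ is a diffeomorphism of $(-1,1)$ onto an open interval $J$ containing $0$. Write a dot for $d/dt$. Using the last identity in (2), we get

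$$\dot x=\frac1{my}=mu-r,\qquad
\dot u=\frac um\,\bigl(-h+4x\dot x\bigr)=u\,(1-5x^2+4xu). \tag{3}$$

Now let $X=xu$ and $S=u^2-2X$. By (3),

$$\dot X=u\,(u-x^2u-3x+5x^3)+xu\,(1-5x^2+4xu)=u^2-2X+3X^2,$$

$$\dot S=(2u^2-10X^2+8Xu^2)-2\,(u^2-2X+3X^2)=4X+8X(u^2-2X).$$

That is,

$$\dot X=S+3X^2,\qquad \dot S=4X(1+2S). \tag{4}$$

**Step 2: the reflection.** As $x\to\pm1$, we have $|X|=|xZ|/m^2\to\infty$. So $(X(t),S(t))$, $t\in J$, is a maximal solution of (4). By the form of (4), the pair $(-X(-t),S(-t))$, $t\in-J$, is also a maximal solution. The two agree at $t=0$, because $x=0$ and hence $X=0$ there. By uniqueness, $J=-J$, the function $X$ is odd in $t$, and $S$ is even in $t$.

**Step 3: the endpoints.** Near the two ends of $J$, consider $K=(S-X^2)^2/X^3$. Since $S-X^2=u(mu-2x)$ and $Z=m^2u$,

$$K=\frac{(mu-2x)^2}{x^3u}=\frac{(Z-2xm)^2}{x^3Z}\;\longrightarrow\;\pm\frac1{y(\pm1)}\qquad\text{as }x\to\pm1 .$$

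By Step 2, $K$ is odd in $t$, so these two limits are opposite. Hence $y(1)=y(-1)$.

### The composition condition fails

Suppose that it holds. By Rolle's theorem, $w'(c)=0$ for some $c\in(-1,1)$. The chain rule then gives $p(c)=q(c)=0$.

Since $q=mrh$, one of $m,r,h$ vanishes at $c$. If it is $m$ or $r$, then $c^2\in\{1,0,\tfrac35\}$. If it is $h$, then the identity $3p-8h=14(1-3x^2)$ gives $c^2=\tfrac13$. In these four cases $p(c)$ equals $12$, $2$, $-\tfrac85$ and $-\tfrac{32}9$, respectively. This contradicts $p(c)=0$. ∎

## 3. Remarks

These remarks are not needed for the proof.

**1. How the substitution is found.** The factorization of $q$ in (2) reveals the particular solution $1/y=-mr$, and $Z$ moves it to zero. If one then tries $u=Z/m^k$, the equation for $\dot u$ contains the term $-u(h+2kxr)/m$. At $x=\pm1$ we have $h+2kxr=8-4k$, so $k=2$ is the only exponent that removes the pole. System (3) is invariant under $(x,u)\mapsto(-x,-u)$, which suggests the coordinates $xu$ and $u^2$. In these coordinates $S$ is simply the linear part of $\dot X$.

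**2. Why the composition condition misses this center.** Along a solution of a composition center, $y$ is a function of $w(x)$, so the pairing of points of the interval is the same for all small solutions. Here the reflection pairs $(x,u)$ with $(x^*,u^*)$, where

$$x^*u^*=-xu,\qquad (u^*)^2=u^2-4xu .$$

For small solutions this gives $x^*=-x/\sqrt{1-4x/u}$. Each solution still folds the interval onto itself, but the fold depends on the solution.

**3. The first integral as a by-product.** Put $A=1+2S$ and $B=2+3(S-X^2)$. Then (4) gives $\dot A=8XA$ and $\dot B=6XB$, so $A^3/B^4$ is a first integral. The polynomials of [4] are

$$f_1=\tfrac12y^2m^4A,\qquad f_2=\tfrac13y^2m^3B,\qquad f_3=yZ,$$

and $H=\tfrac{81}{8}A^3/B^4$. The two curves of degree 12 thus come from a line and a parabola in the $(X,S)$-plane.

**4. Differentiability is not needed.** The composition condition fails even if $w$ is only continuous and $p_1,q_1$ are arbitrary functions. Indeed, $w(-1)=w(1)$ forces $w$ to have an extremum at some interior point $c$, so $w$ is not injective on any neighborhood of $c$. The same is then true of $P$ and $Q$. Hence $p(c)=q(c)=0$, which was excluded above.
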